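# Convex and non-convex level sets for k-Hessian equations in exterior domains: the full range 1 ≤ k ≤ n−1

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Wang, C. Wang and Z. Wang asked whether, for $1\le k\le n-1$, solutions of $S_k(D^2u)=1$ outside a convex domain with quadratic asymptotics are quasiconvex. They gave counterexamples outside small balls when $k\le n/2$. We answer the question negatively for every $k\le n-1$, every asymptotic Hessian $A$, and every smooth uniformly convex domain; a sublevel set can even be disconnected. We then fix the domain and let the constant term at infinity grow. Quasiconvexity eventually fails for every domain if $A$ is nearly singular, and eventually holds for every domain if $A$ is nearly scalar. For $k=1$ we find the exact threshold.

## 1. Introduction

Throughout, $n\ge3$ and $1\le k\le n-1$. Let $S_k(M)$ be the $k$-th elementary symmetric function of the eigenvalues of a symmetric matrix $M$, and let $\Gamma_k=\{S_1,\dots,S_k>0\}$. A function is *admissible* if its Hessian lies in $\Gamma_k$. Put
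$$\mathcal A_k=\{A>0:S_k(A)=1\},\qquad a=\tbinom nk^{-1/k},$$
so that $aI\in\mathcal A_k$. A *body* is a bounded convex domain whose boundary is smooth and has positive principal curvatures.

For a body $\Omega$ and $A\in\mathcal A_k$, write $Q(x)=\frac12x\cdot Ax$ and $P=Q+b\cdot x+c$. We study
$$S_k(D^2u)=1\ \text{ in }\mathbb R^n\setminus\overline\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u-P\to0\ \text{ at infinity}.\tag{1}$$
A *solution* is an admissible $u\in C^\infty(\mathbb R^n\setminus\Omega)$ satisfying (1), extended by $0$ in $\Omega$. It is *positive* if $u>0$ outside $\overline\Omega$, and *quasiconvex* if all the sets $\{u\le t\}$ are convex. Solutions are unique, and they exist for large $c$ (see [BLL], [LX], or Proposition 3.2).

### Previous results

Wang, Wang and Wang [WWW, Question 1.1] asked whether every solution of (1) is quasiconvex when $1\le k\le n-1$. For $k=n$ this holds by local convexity. They gave counterexamples when $2\le k\le n/2$, and when $k=1$ and $\lambda_{\max}(A)<1/2$. In their examples $c$ is large and $\Omega$ is a sufficiently small ball.

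Their method follows that of Wang and Xiao [WX] for bounded convex rings with $k\le n/2$, which builds on [HNS]. It uses the removability of a point singularity, and this fails for $k>n/2$. To my knowledge, [WWW] is the best previous result for (1). For the different problem of the interior of a convex domain, a counterexample with $(n,k)=(4,3)$ appears in [LMQS].

### New results

**Theorem A.** Let $1\le k\le n-1$ and $A\in\mathcal A_k$. There are $K,\ell>0$, depending only on $n,k,A$, with the following property. For every body $\Omega$, every $c\ge c_0(n,k,A,\Omega)$ and every unit vector $e$, there is an interval $J\subset(0,K\sqrt c)$ of length $\ell\sqrt c$ such that, for $b=se$ with $s\in J$, problem (1) has a positive solution with a **disconnected** sublevel set.

**Corollary A′.** Let $1\le k\le n-1$ and let $\Omega$ be any body.

1. For every $A\in\mathcal A_k$, $b\in\mathbb R^n$ and $c>\frac12b\cdot A^{-1}b$, there are arbitrarily small homothetic copies of $\Omega$ for which (1) has a positive solution with a disconnected sublevel set.
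2. There are a body $\Omega_1\supset\overline\Omega$ and a smooth admissible solution of $S_k(D^2u)=1$ in $\overline\Omega_1\setminus\Omega$, zero on $\partial\Omega$ and a positive constant on $\partial\Omega_1$, whose extension by zero has a disconnected sublevel set.

Part 1 removes the restrictions on $k$, $A$ and the shape of the domain in [WWW], and replaces "$c$ large" by $\min P>0$. Part 2 extends the negative answer of [WX] to all $k\le n-1$.

In the next three theorems $\Omega$ and $b$ are fixed and $c\to\infty$.

**Theorem B.** For every $\Lambda\geq1$ there is $\delta=\delta(n,k,\Lambda)>0$ with the following property. If $A\in\mathcal A_k$, $\lambda_{\max}(A)\le\Lambda$ and $\lambda_{\min}(A)<\delta$, then for every body $\Omega$, every $b$ and all sufficiently large $c$, the solution of (1) is not quasiconvex.

Such matrices exist because $k\le n-1$. The theorem applies, for example, to $\Omega=B_1$ and $b=0$.

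**Theorem C.** There is $\delta=\delta(n,k)>0$ with the following property. If $A\in\mathcal A_k$ and $\|A-aI\|<\delta$, then for every body $\Omega$, every $b$ and all sufficiently large $c$, the solution of (1) is positive and every set $\{u<t\}$, $t>0$, is a body. In particular, $u$ is quasiconvex.

**Theorem D.** Let $k=1$, and put
$$\kappa(A)=\frac{\lambda_{\max}(A)}{\lambda_{\min}(A)},\qquad \kappa_n=\left(\frac{2n+1+\sqrt{12n-3}}{2(n-1)}\right)^3 .$$
If $\kappa(A)<\kappa_n$, the conclusion of Theorem C holds. If $\kappa(A)>\kappa_n$, the conclusion of Theorem B holds.

**The order of quantifiers.** The two counterexample theorems of [WWW] are worded with one domain serving for all $c\ge c^*$. Their proof, however, chooses the radius of the ball after $c$. Theorem C shows that this dependence is necessary: for $A$ near $aI$, no body serves for all large $c$. Corollary A′ has the order of quantifiers that is valid for all $A$. Theorem B gives the stronger order, for every domain, when $A$ is nearly singular.

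The proof of Theorem C uses the following result.

**Theorem E.** Let $\Omega_0,\Omega_1$ be bodies with $\overline\Omega_0\subset\Omega_1$. There is $v\in C^\infty(\overline\Omega_1\setminus\Omega_0)$ with
$$D^2v\in\overline\Gamma_k,\qquad S_k(D^2v)=0,\qquad v=0\text{ on }\partial\Omega_0,\qquad v=1\text{ on }\partial\Omega_1,$$
such that $Dv\neq0$ everywhere and every level set bounds a body.

For $k=1$ this is the theorem of Gabriel [Ga] and Lewis [Le]. For $k\ge2$ the equation is degenerate, and the general theory gives $C^{1,1}$ solutions (see [MZ] for exterior domains).

## 2. Tools

We use standard properties of $\Gamma_k$ [CNS]. It is a convex cone, it is the component of $\{S_k>0\}$ containing $I$, and it is preserved by adding nonnegative matrices. On $\Gamma_k$ the matrix $S_k^{ij}=\partial S_k/\partial M_{ij}$ is positive definite, and $S_k^{1/k}$ and $S_k/S_{k-1}$ are concave. In particular, the weak and strong comparison principles hold for admissible functions. A *subsolution* is a smooth admissible function with $S_k(D^2u)\ge1$.

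Besides the Schauder and Evans–Krylov estimates [GT], we use three published results.

* **Solvability** [G, Theorem 1.1]. On a smooth bounded domain, suppose that a subsolution, smooth up to the boundary, attains the boundary data. Then the Dirichlet problem for $S_k(D^2u)=1$ has an admissible solution, smooth up to the boundary.
* **Gradient estimate** [T], [CW]. A smooth admissible solution of $S_k(D^2u)=1$ in $B_r(x)$ satisfies $|Du(x)|\le C(n,k)\,r^{-1}\sup_{B_r(x)}|u|$.
* **Small perturbations** [S]. Let $F$ be degenerate elliptic with $F(0)=0$, and uniformly elliptic and $C^2$ near $0$. If $F(D^2v)=0$ in $B_1$ and $\sup|v|$ is small enough, then $\|v\|_{C^{2,\alpha}(B_{1/2})}$ is as small as we wish. The constants depend on $F$ only through its bounds near $0$.

Call $M\in\overline\Gamma_k$ *regular* if $(S_k^{ij}(M))>0$. Call a function $v$ *curved* at $x$ if $Dv(x)\ne0$ and $D^2v(x)$ is positive definite on $Dv(x)^\perp$. This is an open condition in $C^2$.

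If a nonnegative solution of (1) is curved everywhere, the gradient flow identifies each level set with $\partial\Omega$. By Hadamard's theorem, each level set then bounds a body. The same applies in the ring of Theorem E.

**Lemma 2.1.** If $M$ is positive definite on a hyperplane and $S_k(M)\ge0$, then $M\in\overline\Gamma_k$ and $M$ is regular. If $S_k(M)>0$, then $M\in\Gamma_k$.

*Proof.* By interlacing, the eigenvalues are $(\lambda_1,\lambda')$ with all entries of $\lambda'$ positive. Thus $S_k=\lambda_1S_{k-1}(\lambda')+S_k(\lambda')$ is strictly increasing in $\lambda_1$. Raising $\lambda_1$ joins $M$ to the positive cone through $\{S_k>0\}$. This proves both inclusions.

It remains to check regularity when $S_k(M)=0$. For $i>1$, let $\mu\in\mathbb R^{n-2}$ be $\lambda'$ with $\lambda_i$ deleted. Substituting $\lambda_1=-S_k(\lambda')/S_{k-1}(\lambda')$ gives
$$\frac{\partial S_k}{\partial\lambda_i}=\frac{S_{k-1}(\mu)^2-S_k(\mu)S_{k-2}(\mu)}{S_{k-1}(\lambda')}.$$
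This is positive by Newton's inequality, since $k-1\le n-2$. ∎

For $\gamma\ge0$ define
$$F_\gamma(M)=\max\{t:\ M-tI\in\overline\Gamma_k,\ S_k(M-tI)\ge\gamma\}.$$
This function is concave and nondecreasing in $M$, and continuous in $(\gamma,M)$. It vanishes exactly when $M\in\overline\Gamma_k$ and $S_k(M)=\gamma$. Near a regular zero it is smooth and uniformly elliptic, by the implicit function theorem applied to $S_k(M-tI)=\gamma$.

**Lemma 2.2.** Let $v_j$ be smooth and admissible, with $S_k(D^2v_j)=\gamma_j$ for constants $\gamma_j\to\gamma\ge0$. Suppose $v_j\to v$ locally uniformly, where $v$ is smooth, $D^2v$ is regular and $S_k(D^2v)=\gamma$. Then $v_j\to v$ in $C^\infty_{\rm loc}$.

*Proof.* Let $T$ be the second order Taylor polynomial of $v$ at $x_0$, and put $T_j=T-\frac12F_{\gamma_j}(D^2T)|x-x_0|^2$. Then $T_j\to T$ and $F_{\gamma_j}(D^2T_j)=0$. For $s$ small and then $j$ large, $s^{-2}(v_j-T_j)(x_0+sy)$ is as small as we wish on $B_1$. Apply the small perturbation theorem to $F_{\gamma_j}(D^2T_j+\cdot)$, and then the Schauder estimates. ∎

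We glue subsolutions with the regularized maximum $\frac12(f+g+\chi(f-g))$, as in [PG]. Here $\chi$ is smooth and convex, and equals $|t|$ outside a small interval around $0$. The result is at least $\max(f,g)$. Its Hessian is a convex combination of $D^2f$ and $D^2g$ plus a nonnegative matrix, so it is again a subsolution.

## 3. Proof of Theorem A

The idea is that for every $k<n$ a small obstacle creates a well that is steeper than any given cone. Adding a linear function preserves the equation and cannot destroy this well, but it can create a second one. This is in the spirit of Crouzeix's observation that a function is convex if all its linear perturbations are quasiconvex. We need existence uniformly for $|b|\le K\sqrt c$, so we prove it here.

**Lemma 3.1.** Suppose $P\ge0$ on $\partial\Omega$. Let $\underline u\in C^\infty(\mathbb R^n\setminus\Omega)$ be a subsolution with $\underline u=0$ on $\partial\Omega$ and $\underline u-P\to0$. Then (1) has a solution, and $\underline u\le u\le P$.

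*Proof.* For large $R$, let $u_R$ solve the equation in $B_R\setminus\overline\Omega$ with boundary values $\underline u$. By comparison, $\underline u\le u_R\le P$, and $u_R$ increases with $R$ to a limit $u$.

Since $P-\underline u\to0$, Lemma 2.2 on unit balls shows that $u_R-P$ is uniformly small in $C^3$ on $\{R_1-2\le|x|\le R-1\}$, for some large fixed $R_1$. By the Schauder estimates, $u$ is a smooth admissible solution in $\{|x|>R_1-2\}$, and the convergence there is locally uniform.

We next find a subsolution on $\overline B_{R_1}\setminus\Omega$ equal to $0$ on $\partial\Omega$ and to $u$ on $\partial B_{R_1}$. By the strong comparison principle, either $u\equiv\underline u$ or $u>\underline u$ on $\partial B_{R_1}$. In the first case take $\underline u$. In the second, the subsolution $u+|x|^2-R_1^2$ is above $\underline u$ on $\partial B_{R_1}$ and below it on $\partial B_{R_1-1}$, so we glue the two.

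There is therefore a smooth solution on $\overline B_{R_1}\setminus\Omega$ with these boundary values. By comparison, $u_R$ converges uniformly to it, so it equals $u$. ∎

**Proposition 3.2.** Given $A\in\mathcal A_k$ and $K\ge0$, there are $r>0$ with $(K+5)r\le\frac12$ and a subsolution $g$ on $\mathbb R^n\setminus\{0\}$ such that
$$g-Q\to1\text{ at infinity},\qquad g\ge(K+5)r\ \text{ for }|x|\ge r,\qquad\limsup_{x\to0}g\le-r.\tag{2}$$
For every body $\Omega$, all small $\varepsilon>0$ and all $|p|\le K$, problem (1) with domain $\varepsilon\Omega$ and polynomial $P_p=Q+p\cdot x+1$ has a solution $u_p$. It satisfies
$$u_p>0\ \text{ in }\overline B_r\setminus\varepsilon\overline\Omega,\qquad g+p\cdot x\le u_p\le P_p\ \text{ for }|x|\ge r.\tag{3}$$

*Proof.* For $k=1$ take $g=Q+1-\frac12(r/|x|)^{n-2}$.

For $k\ge2$ we use the generalized symmetric functions of [BLL]. Take $A=\operatorname{diag}(a_i)$, and let $A|i$ denote $A$ with the $i$-th row and column deleted. Because $k<n$,
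$$a_iS_{k-1}(A|i)=1-S_k(A|i)<1 .$$
Choose $\sigma\in(\frac12,1)$ so that all these numbers are at most $1/(2\sigma)$. Put
$$g=-r+\int_0^{Q}\omega(s)\,ds,\qquad\omega(s)=(1+\alpha s^{-k\sigma})^{1/k},\quad\alpha>0.$$
Then $D^2g=\omega A+\omega' Ax\otimes Ax$, where $\omega'<0$. Hence
$$S_k(D^2g)=\omega^k+\omega^{k-1}\omega'\sum_iS_{k-1}(A|i)a_i^2x_i^2\ \ge\ \omega^k+\omega^{k-1}\omega'\,Q/\sigma=1 .$$
By Lemma 2.1, $g$ is admissible.

Since $\sigma<1<k\sigma$, we have $\int_0^\infty(\omega-1)\,ds=C_\sigma\alpha^{1/(k\sigma)}$ with $0<C_\sigma<\infty$. Choose $\alpha$ so that this equals $1+r$. Then $g-Q\to1$. Also $g\ge c_1|x|^{2-2\sigma}-r$, with $c_1>0$ independent of $r$. As $2-2\sigma<1$, (2) holds for small $r$.

Now fix $r'<r$ with $g+K|x|<-r/2$ on $B_{r'}\setminus\{0\}$. Take $\varepsilon$ so small that $\varepsilon\overline\Omega\subset B_{r'}$ and the principal radii $R_i$ of $\partial(\varepsilon\Omega)$ are at most $\frac12$. Let $d=\operatorname{dist}(\cdot,\varepsilon\Omega)$ and $\psi=d+d^2$. The eigenvalues of $D^2\psi$ are $2$ and $(1+2d)/(R_i+d)\ge2$, so $\psi$ is a subsolution.

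On $\partial B_r$ we have $\psi\le4r$ and $g+p\cdot x\ge5r$. On $B_{r'}$ we have $\psi\ge0$ and $g+p\cdot x<-r/2$. Let $\underline u$ be the regularized maximum of $\psi$ and $g+p\cdot x$ in $B_r\setminus\varepsilon\Omega$, and $g+p\cdot x$ outside $B_r$. This is a subsolution equal to $\psi$ in $B_{r'}\setminus\varepsilon\Omega$. Since $P_p\ge\frac12$ on $B_r$, Lemma 3.1 applies and gives (3). ∎

With $\varepsilon=c^{-1/2}$, the function
$$u(x)=c\,u_p(x/\sqrt c)\tag{4}$$
solves (1) outside $\Omega$ with $b=\sqrt c\,p$. In particular, for $b=0$ and large $c$ the solution exists and is positive.

**Proof of Theorem A.** Take $K=2\sqrt{\lambda_{\max}(A)}$, and set
$$f(p)=\min_{|x|\ge r}u_p(x),\qquad|p|\le K.$$
By (2) and (3), the minimum is attained in a ball $B_{R_0}$ that is independent of $p$, $\varepsilon$ and $\Omega$.

The functions $u_p-p\cdot x$ solve the same equation and have the same asymptotics. Their boundary values are $-p\cdot x$. Comparison gives
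$$|u_p(x)-u_{p'}(x)|\le(1+|x|)\,|p-p'| .$$
So $f$ is Lipschitz with constant $1+R_0$.

We have $f(0)\ge5r$. If $|p|=K$, then $\min P_p=1-\frac12p\cdot A^{-1}p\le-1$. This minimum is attained outside $B_r$, so $f(p)<0$. Thus on each segment from $0$ to $Ke$ there is a point where $f=2r$. Around it there is an interval of length $\ell=2r/(1+R_0)$ on which $r<f<3r$.

For such $p$, the solution $u_p$ is positive, by (3) and $f(p)>0$. The set $\{u_p\le4r\}$ contains $\varepsilon\overline\Omega\subset B_r$ and a point outside $B_r$. It misses $\partial B_r$, where $u_p\ge5r$. Hence it is disconnected. Now rescale by (4). ∎

**Proof of Corollary A′.** For the vectors $p$ just found, $P_p\ge\frac12$ in $B_r$ and $P_p\ge u_p>r$ outside. So $\min P_p\ge r$. Given $P$ with $\min P>0$, put $\lambda^2=\min P/\min P_p\le\min P/r$. For a suitable $z$ we have $P(x)=\lambda^2P_p((x-z)/\lambda)$. The function $\lambda^2u_p((x-z)/\lambda)$ proves part 1, with domain $z+\lambda\varepsilon\Omega$.

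For part 2, take $u$ from Theorem A. By Lemma 2.2 on unit balls, $D(u-P)\to0$ and $D^2u\to A$ at infinity. So $\Omega_1=\{u<T\}$ is a body for large $T$. ∎

## 4. The outer scale and the proof of Theorem B

In Theorems B, C and D, a translation and a dilation reduce us to
$$b=0,\qquad\overline\Omega\subset B_1 .$$
They change $c$ by an increasing affine map. We assume this from now on, and consider positive solutions with $c>0$ and $A\le\Lambda I$.

Put $w=Q+c-u$ and $L_A=S_k^{ij}(A)\partial_{ij}$. By comparison, $w\ge0$, and
$$\mu(r)=\max_{|x|=r}w$$
is nonincreasing for $r\ge1$. By concavity of $S_k^{1/k}$, we have $L_Aw\le0$.

The set $\{0\le A\le\Lambda I,\ S_k(A)=1\}$ is a compact subset of $\Gamma_k$. Hence the operators $L_A$ are uniformly elliptic, even as $\lambda_{\min}(A)\to0$. Let $|x|_A$ be the Euclidean norm defined by the inverse of $(S_k^{ij}(A))$, and let $\phi=|x|_A^{-1/2}$. Then
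$$L_A\phi=-\tfrac12\left(n-\tfrac52\right)|x|_A^{-5/2}.$$
For a small $t_0=t_0(n,k,\Lambda)>0$ and $|x|\ge1$, it follows that $A-t_0D^2\phi\in\Gamma_k$ and
$$S_k(A-t_0D^2\phi)\ge1+C^{-1}t_0|x|^{-5/2}-Ct_0^2|x|^{-5}\ge1 .$$
So $Q-t_0\phi$ is a subsolution there. Fix $\eta=\eta(n,k,\Lambda)>0$ with $\eta\le t_0\phi$ on $\partial B_1$.

Call $u$ *normalized* if, in addition, $\mu(1)\ge\eta$. Its *outer scale* is the unique $\rho\ge1$ with $\mu(\rho)=\eta\rho^2$. By comparison with $Q-t_0\phi$, the function $\hat w(x)=\rho^{-2}w(\rho x)$ satisfies
$$\max_{|x|=1}\hat w=\eta,\qquad0\le\hat w\le C_0|x|^{-1/2}\quad(|x|\ge1),\tag{5}$$
where $C_0=C_0(n,k,\Lambda)$. Lemma 2.2 on unit balls then gives
$$D\hat w(x)\to0\quad\text{as }|x|\to\infty,\ \text{ uniformly over all normalized solutions.}\tag{6}$$

Let $U$ be $L_A$-harmonic outside $\Omega$, equal to $1$ on $\partial\Omega$ and vanishing at infinity. Since $w\ge c$ on $\partial\Omega$, we have $w\ge cU$. Therefore:
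$$\text{for fixed $A$ and $\Omega$, $u$ is normalized for large $c$, and $\rho\to\infty$ as $c\to\infty$.}\tag{7}$$

**Proof of Theorem B.** Suppose the theorem is false. By (7), there are quasiconvex normalized solutions $u_j$ with
$$A_j\to A_\infty,\qquad\lambda_j:=\lambda_{\min}(A_j)\to0,\qquad\rho_j\to\infty .$$
Let $e_j\to e$ be unit eigenvectors for $\lambda_j$. The functions
$$v_j(x)=\rho_j^{-2}\big(u_j(\rho_jx)-c_j\big)=Q_j(x)-\hat w_j(x)$$
are quasiconvex. With $R_j=\lambda_j^{-1/4}$ we have $v_j(R_je_j)\le\frac12\lambda_j^{1/2}$.

Fix $z$ with $Q_\infty(z)>0$, and fix $s>|z|+1$. For large $j$, the point $z_j=(1-s/R_j)z+se_j$ lies on the segment from $z$ to $R_je_j$. It converges to $z+se$, and $A_\infty e=0$. Quasiconvexity and (5) give
$$\liminf_j\max\{v_j(z),0\}\ \ge\ \liminf_jv_j(z_j)\ \ge\ Q_\infty(z)-C_0(s-|z|)^{-1/2}.$$
Letting $s\to\infty$ shows that $\hat w_j(z)\to0$.

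Such points $z$ are dense, because $A_\infty\ne0$. The functions $\hat w_j$ are nonnegative and $L_{A_j}$-superharmonic in $\{|x|>1/\rho_j\}$. Apply the mean value inequality on ellipsoids of fixed size centred at finitely many such points. This gives $\hat w_j\to0$ in $L^1(D)$, where $D=\{\frac12<|x|<2\}$.

We upgrade this to locally uniform convergence. Let $d=\operatorname{dist}(\cdot,\partial D)$, and let $x$ maximize $d^n|v_j|$ on $\overline D$. Then $|v_j|\le2^n|v_j(x)|$ on $B_{d(x)/2}(x)$. By the gradient estimate, $|v_j|\ge\frac12|v_j(x)|$ on $B_{d(x)/C}(x)$. Hence
$$\max_{\overline D} d^n|v_j|\le C\|v_j\|_{L^1(D)}\le C .$$
By the gradient estimate again, the $v_j$ are locally equi-Lipschitz in $D$. So $\hat w_j\to0$ uniformly on $\partial B_1$, contradicting (5). ∎

## 5. Proof of Theorem E

We describe the level sets by their support functions, as in [LS], and combine a curvature bound with a deformation, as in [MOZ]. The key point is that the equation for the support function is convex for every $k$.

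Assume $0\in\Omega_0$, and write $\mathcal R=\overline\Omega_1\setminus\Omega_0$. In Steps 1–3, $v\in C^\infty(\mathcal R)$ is a solution that is curved everywhere. Its Hessian is regular by Lemma 2.1. Constants depend only on $n$, $k$ and the geometry of the ring.

**Step 1: the equation for the support function.** Let $h(\theta,t)>0$, for $(\theta,t)\in\mathbb S^{n-1}\times[0,1]$, be the support function of the body bounded by $\{v=t\}$. With $\nabla$ the connection on the sphere, put
$$W=\nabla^2h+hI>0,\qquad q=h_t>0,\qquad p=\nabla h_t,\qquad z=h_{tt}.$$
Then $Dv(h\theta+\nabla h)=\theta/q$. Differentiating in $\theta$ and $t$ gives, in the splitting $\theta^\perp\oplus\mathbb R\theta$,
$$qD^2v=\mathcal M:=\begin{pmatrix}W^{-1}&-W^{-1}p/q\\-(W^{-1}p)^T/q&(p\cdot W^{-1}p-z)/q^2\end{pmatrix}.\tag{8}$$
If $W^{-1}=\operatorname{diag}(\kappa_i)$, expansion in principal minors gives
$$q^2S_k(\mathcal M)=q^2S_k(\kappa)+\sum_i\kappa_iS_{k-1}(\kappa|i)\,p_i^2-S_{k-1}(\kappa)\,z .$$
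Put $l=n-k$, and use $S_j(W^{-1})\det W=S_{n-1-j}(W)$. We obtain the identity
$$S_k(\mathcal M)=\frac{S_{k-1}(W^{-1})}{q^2}\,(G-z),\qquad G(W,q,p)=\frac{q^2S_{l-1}(W)}{S_l(W)}+\frac{S_l^{ij}(W)p_ip_j}{S_l(W)}.\tag{9}$$
So the equation becomes $h_{tt}=G(W,q,p)$.

The function $G$ is homogeneous of degree one. **It is convex on $\{W>0\}$.** Its first term is $q^2$ divided by a positive concave function, and so is convex. Call the second term $G_2$. The function $\tau\mapsto S_l(W-\tau pp^T)$ is affine and equals $S_l(W)(1-\tau G_2)$. Hence, for $s>0$,
$$G_2(W,p)<s\iff W-pp^T/s\in\Gamma_l .$$
The map $(p,s)\mapsto pp^T/s$ is convex in the matrix order, and $\Gamma_l$ is convex and preserved by adding nonnegative matrices. So the strict epigraph of $G_2$ is convex.

**Step 2: a lower bound for the curvatures.** Consider the linearized operator
$$\mathcal L\varphi=\varphi_{tt}-G_{W_{ij}}(\nabla_{ij}\varphi+\varphi\delta_{ij})-G_q\varphi_t-G_{p_i}\nabla_i\varphi_t .$$
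It is elliptic. To see this, vary $(W,p,z)$ in the direction $(\xi\xi^T,\tau\xi,\tau^2)$. The derivative of $\mathcal M$ is $-\zeta\zeta^T$, where
$$\zeta=\big(W^{-1}\xi,\ (\tau-p\cdot W^{-1}\xi)/q\big).$$
By (9), the principal symbol of $\mathcal L$ at $(\xi,\tau)\neq0$ is a positive multiple of $S_k^{ij}(\mathcal M)\zeta_i\zeta_j>0$.

By homogeneity, $\mathcal Lh=0$. Let $X$ be a rotation field on the sphere, and let $h^s$ be $h$ composed with its flow. Each $h^s$ solves the same equation, so convexity of $G$ gives $\mathcal L(h^s-h)\ge0$. Add the inequalities for $\pm s$, divide by $s^2$ and let $s\to0$. This gives $\mathcal L(X^2h)\ge0$. Summing over the standard rotation fields gives $\mathcal L(\Delta_{\mathbb S^{n-1}}h)\ge0$, and so
$$\mathcal L(\operatorname{tr}W)\ge0 .$$
Since $h>0$ and $\mathcal Lh=0$, the quotient $\operatorname{tr}W/h$ attains its maximum at $t=0$ or $t=1$. Therefore
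$$W\le CI.\tag{10}$$

**Step 3: derivative bounds.** Let $L=S_k^{ij}(D^2v)\partial_{ij}$. This elliptic operator annihilates affine functions, $v$, $v_i$, $x\cdot Dv$ and $x_iv_j-x_jv_i$. Concavity of $F_0$ gives $Lv_{ee}\ge0$ for every unit vector $e$.

Let $y\in\partial\Omega_i$, $i\in\{0,1\}$, and let $\nu$ be the outer unit normal of $\Omega_i$ at $y$. Define
$$\varphi_y(x)=i+\beta_i\,\nu\cdot(x-y),\qquad\beta_0=\frac1{2\operatorname{diam}\Omega_1},\qquad\beta_1=\frac2{\operatorname{dist}(\Omega_0,\partial\Omega_1)} .$$
On $\partial\Omega_i$, uniform convexity gives $v-\varphi_y\ge|x-y|^2/C$. On the other boundary component, $v-\varphi_y\ge\frac12$. Thus
$$v-\varphi_y\ge|x-y|^2/C\ \text{ on }\partial\mathcal R,\qquad v\ge\varphi_y\ \text{ in }\mathcal R.\tag{11}$$
Also $\Delta v\ge0$, so $v$ lies below the harmonic function with the same boundary values. These two barriers and Hopf's lemma give $C^{-1}\le v_\nu\le C$ on both boundary components. The maximum principle for $v_i$ and $x\cdot Dv$ now yields
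$$C^{-1}\le|Dv|\le C\quad\text{in }\mathcal R.\tag{12}$$

On $\partial\mathcal R$, the tangential Hessian $D'^2v$ is $|Dv|$ times the second fundamental form. So it lies between $C^{-1}I$ and $CI$.

For the mixed derivatives we use the vector fields of [CNS]. Choose coordinates centred at $y$ in which the boundary is $x_n=\frac12\sum_{\alpha<n}\kappa_\alpha x_\alpha^2+O(|x'|^3)$. Put
$$Tv=v_\alpha+\kappa_\alpha(x_\alpha v_n-x_nv_\alpha).$$
Then $L(Tv)=0$. By (12) and the boundary condition, $|Tv|\le C|x-y|^2$ on $\partial\mathcal R$. By (11), $|Tv|\le C(v-\varphi_y)$ in $\mathcal R$. Differentiating at $y$ gives $|v_{\alpha n}(y)|\le C$.

The coefficient of $v_{nn}$ in $S_k(D^2v)=0$ is $S_{k-1}(D'^2v)\ge C^{-1}$, so $|v_{nn}(y)|\le C$ as well. From $Lv_{ee}\ge0$ and $\Delta v\ge0$ we conclude that $|D^2v|\le C$ in $\mathcal R$.

By (8), (10) and (12), $D^2v\ge C^{-1}I$ on $Dv^\perp$. By Lemma 2.1, $D^2v$ therefore stays in a fixed compact set of regular matrices. The concave equation $F_0(D^2v)=0$ is thus uniformly elliptic along $v$. The global Evans–Krylov and Schauder estimates bound $v$ in every $C^m(\mathcal R)$.

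**Step 4: deformation.** Let $\Omega_i^s=(1-s)B_{1+i}+s\Omega_i$ for $s\in[0,1]$. These form a smooth family of rings of bodies, so the estimates above are uniform in $s$. Consider the set of $s$ for which there is a smooth, everywhere curved solution.

This set contains $0$: take the radial function whose derivative is a suitable multiple of $r^{1-n/k}$. It is open, by the implicit function theorem in $C^{2,\alpha}$, elliptic regularity and Lemma 2.1. It is closed by Step 3, since the lower bounds for $|Dv|$ and the tangential Hessian pass to the limit. Hence it contains $1$. ∎

## 6. Proof of Theorem C

For $\tau,\alpha\ge0$, not both zero, let
$$V_{\tau,\alpha}(r)=\int_{1/2}^r\big((a\tau s)^k+\alpha s^{k-n}\big)^{1/k}\,ds .$$
We regard it also as a radial function on $\mathbb R^n\setminus\{0\}$. It is curved and satisfies $S_k(D^2V_{\tau,\alpha})=\tau^k$, so its Hessian is regular. The family
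$$\mathcal V=\{V_{\tau,\alpha}:V_{\tau,\alpha}(2)=1\}$$
is compact in $C^\infty_{\rm loc}(\mathbb R^n\setminus\{0\})$.

Take $\Lambda=a+1$ in Section 4. For a normalized solution define
$$m(r)=\min_{|x|=r}u,\qquad N(r)=m(2r)-m(r/2),\qquad u^{[r]}(x)=\frac{u(rx)-m(r/2)}{N(r)} .$$
The next lemma says that $u$ is almost radial at every large scale, uniformly in $\Omega$ and $c$.

**Lemma 6.1.** There is $c_1=c_1(n,k)>0$ with the following property. Let $u_j$ be normalized solutions with $A_j\to aI$, and let $r_j\to\infty$. Then, for large $j$,
$$N_j:=N_j(r_j)\ge c_1r_j\max(r_j,\rho_j).\tag{13}$$
Moreover, a subsequence of $u_j^{[r_j]}$ converges in $C^\infty_{\rm loc}(\{\frac12<|x|<2\})$ to a member of $\mathcal V$.

*Proof.* Let $\epsilon_j=\|A_j-aI\|$. From $u_j=c_j+Q_j-w_j$ we get
$$\big|m_j(r)-c_j-\tfrac a2r^2+\mu_j(r)\big|\le\tfrac12\epsilon_jr^2 .\tag{14}$$

*Step 1: proof of (13).* Since $\mu_j$ is nonincreasing, (14) gives
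$$N_j\ge\big(\tfrac{15}8a-o(1)\big)r_j^2 .\tag{15}$$
This proves (13) when $2r_j\ge\rho_j$.

For the other case, fix $K_1>1$ with $C_0K_1^{-1/2}\le\eta/2$. By (5) and (14),
$$m_j(K_1\rho_j)-m_j(\rho_j)\ge\big(\tfrac a2(K_1^2-1)+\tfrac\eta2-o(1)\big)\rho_j^2 .$$
Fix $\alpha_0>0$ so small that $V=V_{1,\alpha_0}$ satisfies $V(K_1)-V(1)<\frac a2(K_1^2-1)+\frac\eta4$. Put
$$f(r)=m_j(r)-\rho_j^2V(r/\rho_j).$$
For large $j$ we have $f(K_1\rho_j)>f(\rho_j)$.

By comparison on annuli, the minimum of $f$ on any compact subinterval of $[1,\infty)$ is attained at an endpoint. Let $1\le s\le s'\le\rho_j$. Using the interval $[s,K_1\rho_j]$ we get $f(s)\le f(\rho_j)$. Using $[s,\rho_j]$ we then get $f(s)\le f(s')$. So $f$ is nondecreasing on $[1,\rho_j]$.

Since $V'\ge\alpha_0^{1/k}$ on $(0,1]$, it follows that $N_j\ge\frac32\alpha_0^{1/k}r_j\rho_j$ when $2r_j\le\rho_j$. This proves (13).

*Step 2: reflection.* We use Alexandrov's reflection with a linear correction. Choose $K_j\to\infty$ with $K_j\epsilon_j\to0$, and put $R_j=K_j\max(r_j,\rho_j)$. By (6),
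$$\beta_j:=\sup_{R_j/2\le|x|\le R_j}|Du_j-ax|\le\epsilon_jR_j+o(\rho_j)=o\big(\max(r_j,\rho_j)\big).$$
We claim that
$$\max_{|x|=s-2}u_j\le m_j(s)+\pi\beta_js\qquad\text{for }3\le s\le R_j/4 .\tag{16}$$

Let $|y|=s$ and $|z|=s-2$. Let $H$ be the perpendicular bisector of $y$ and $z$, let $H^+$ be the open half-space containing $y$, and let $x^*$ denote the reflection of $x$ in $H$. The origin is not in $H^+$, and
$$1\le\operatorname{dist}(0,H)=\frac{|y|^2-|z|^2}{2|y-z|}\le s .$$
So $H^+$ misses $\overline\Omega_j$. We compare the two admissible solutions
$$u_j(x^*)\qquad\text{and}\qquad u_j(x)+\pi\beta_j\operatorname{dist}(x,H)$$
in $(H^+\cap B_{R_j})\setminus\overline\Omega_j^{\,*}$.

They agree on $H$. On $\overline\Omega_j^{\,*}$ the first vanishes and the second is nonnegative. If $x\in H^+\cap\partial B_{R_j}$, then $R_j/2\le|x^*|\le|x|$. The points $x$ and $x^*$ can be joined inside the shell $\{R_j/2\le|\cdot|\le R_j\}$ by a path of length at most $\frac\pi2|x-x^*|$. Hence
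$$u_j(x^*)-u_j(x)\le\tfrac a2(|x^*|^2-|x|^2)+\tfrac\pi2\beta_j|x-x^*|\le\pi\beta_j\operatorname{dist}(x,H).$$
So the first function is at most the second throughout. Evaluating at $x=y$ gives $u_j(z)\le u_j(y)+\pi\beta_js$, which is (16).

*Step 3: convergence.* Put $v_j=u_j^{[r_j]}$ and $\tau_j=r_j^2/N_j$, so that $S_k(D^2v_j)=\tau_j^k$. By (15), along a subsequence $\tau_j\to\tau$ with $V_{\tau,0}(2)=\frac{15}8a\tau\le1$. Choose $\alpha\ge0$ with $V_{\tau,\alpha}\in\mathcal V$.

By definition, $v_j\ge0$ on $\{|x|=\frac12\}$ and $v_j\ge1$ on $\{|x|=2\}$. By (13), $\beta_jr_j=o(N_j)$. So (16) gives
$$v_j\le o(1)\ \text{ on }\{|x|=\tfrac12-2/r_j\},\qquad v_j\le1+o(1)\ \text{ on }\{|x|=2-2/r_j\}.$$
Comparison with $V_{\tau_j,\alpha}\pm o(1)$ on the two corresponding annuli shows that $v_j\to V_{\tau,\alpha}$ locally uniformly. Lemma 2.2 completes the proof. ∎

**Proof of Theorem C.** Let $\Sigma=\{\frac34\le|x|\le\frac74\}$. Choose a closed bounded neighbourhood $\mathcal U$ of $\mathcal V$ in $C^3(\Sigma)$ so small that every $v\in\mathcal U$ has these properties:

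* $|v|\le2$, and $v$ is curved on $\Sigma$ with uniform lower bounds for $|Dv|$ and the tangential Hessian;
* some level set of $v$ lies in $\{1<|x|<\frac32\}$ and bounds a body containing $\overline B_1$.

By Lemma 6.1 and an argument by contradiction, there are $\delta>0$ and $R_*\geq4$, depending only on $n$ and $k$, such that every normalized solution with $\|A-aI\|<\delta$ satisfies
$$N(r)\ge c_1r\rho,\qquad u^{[r]}\in\mathcal U\qquad\text{for all }r\ge R_* .\tag{17}$$
In particular, $u$ is curved in $\{|x|\ge R_*\}$.

Now fix such an $A$ and a body $\Omega$, and let $c_j\to\infty$. It suffices to show that, along a subsequence, $u_j$ is curved on $\overline B_{R_*}\setminus\Omega$. Write $N_j=N_j(R_*)$ and $m_j=m_j(R_*/2)\geq0$. By (7) and (17), $N_j\to\infty$.

Let $Y$ be harmonic in $B_{R_*}\setminus\overline\Omega$, equal to $0$ on $\partial\Omega$ and $1$ on $\partial B_{R_*}$. Since $u_j$ is subharmonic, (17) gives $u_j\le(m_j+2N_j)Y$. On $\partial B_{R_*/2}$ the function $Y$ has maximum less than $1$. Hence $m_j\le CN_j$.

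The functions $\tilde u_j=u_j/N_j$ satisfy $S_k(D^2\tilde u_j)=N_j^{-k}\to0$. They are bounded in $C^3(R_*\Sigma)$, and by Lemma 2.1 their Hessians there lie in a compact set of regular matrices. By the Schauder estimates, a subsequence converges smoothly in the interior of $R_*\Sigma$.

The limit is nonnegative and curved, and has a level set that bounds a body $\Omega_1\supset\overline B_{R_*}$. Its value $T$ on $\partial\Omega_1$ is positive, because its gradient does not vanish.

Let $v$ be given by Theorem E on $\mathcal R=\overline\Omega_1\setminus\Omega$. Since $D^2v$ is regular, the map
$$\varphi\mapsto\big(S_k(D^2\varphi),\ \varphi|_{\partial\mathcal R}\big)$$
is a local diffeomorphism at $Tv$ from $C^{2,\alpha}(\mathcal R)$ to $C^\alpha(\mathcal R)\times C^{2,\alpha}(\partial\mathcal R)$. So there are $\varphi_j\to Tv$ in $C^{2,\alpha}(\mathcal R)$ with $S_k(D^2\varphi_j)=N_j^{-k}$ and $\varphi_j=\tilde u_j$ on $\partial\mathcal R$.

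For large $j$, $\varphi_j$ is curved, and therefore admissible by Lemma 2.1. By comparison, $\varphi_j=\tilde u_j$. Thus $u_j$ is curved everywhere, and its level sets bound bodies. ∎

## 7. Proof of Theorem D

Let $k=1$ and $b=0$. Then $u=Q+c-cU-Z$, where $U$ and $Z$ are harmonic outside $\Omega$, vanish at infinity, and have boundary values $1$ and $Q$ respectively. The Kelvin transform gives, for $|x|\ge2$ and large $c$,
$$cU+Z=\gamma_c\big(|x|^{2-n}+\mathcal E_c\big),\qquad|D^i\mathcal E_c|\le C|x|^{1-n-i}\quad(i\le2).$$
Here $\gamma_c\to\infty$, and $C$ is independent of $c$.

Put $\theta=x/|x|$, $t=(n-2)\gamma_c|x|^{-n}$ and $E=A+tI$. Then
$$\frac{Du}{|x|}=E\theta+O\!\left(\frac t{|x|}\right),\qquad D^2u=E-nt\,\theta\otimes\theta+O\!\left(\frac t{|x|}\right).\tag{18}$$

We determine when $E-nt\,\theta\otimes\theta$ is positive definite on $(E\theta)^\perp$. Orthogonal projection in the inner product defined by $E$ gives
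$$\max_{0\ne\xi\perp E\theta}\frac{(\theta\cdot\xi)^2}{\xi\cdot E\xi}=\theta\cdot E^{-1}\theta-\frac1{\theta\cdot E\theta}.$$
Let $e_-\le e_+$ be the extreme eigenvalues of $E$, and let $y=\theta\cdot E\theta$. Since $E+e_-e_+E^{-1}\le(e_-+e_+)I$, the right side is at most
$$\frac1{e_-}+\frac1{e_+}-\frac y{e_-e_+}-\frac1y\ \le\ \big(e_-^{-1/2}-e_+^{-1/2}\big)^2 .$$
This is the Shisha–Mond inequality. Equality holds when $\theta$ is a combination of extreme eigenvectors with $y=\sqrt{e_-e_+}$.

With $s=\lambda_{\min}(A)/t$ and $q=\kappa(A)^{1/3}$, we have
$$t\big(e_-^{-1/2}-e_+^{-1/2}\big)^2=\big((1+s)^{-1/2}-(1+q^3s)^{-1/2}\big)^2 .$$
The maximum over $s>0$ is attained at $s=(q+1)/q^2$. It equals $(q-1)^2/(q^2+q+1)$. This expression increases with $q\ge1$, and equals $1/n$ exactly when $q^3=\kappa_n$.

*Suppose $\kappa(A)>\kappa_n$.* Then for some $t>0$ and $\theta$, the form $E-nt\,\theta\otimes\theta$ is negative on a vector in $(E\theta)^\perp$. The point $x=((n-2)\gamma_c/t)^{1/n}\theta$ tends to infinity with $c$. By (18), for large $c$ the level set through $x$ has a negative principal curvature. So $u$ is not quasiconvex.

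*Suppose $\kappa(A)<\kappa_n$.* Then $(E-nt\,\theta\otimes\theta)/(1+t)$ is positive definite on the orthogonal complement of $E\theta/(1+t)$ for all $\theta$ and all $t\in[0,\infty]$. At $t=\infty$ the matrix is $I-n\theta\otimes\theta$ and the vector is $\theta$. By compactness and (18), $u$ is curved outside a ball $B_R$ that does not depend on $c$.

On $\overline B_R\setminus\Omega$ we have $u/c\to1-U$ in $C^2$. The function $1-U$ is curved near infinity by its expansion. It is then curved everywhere, by Theorem E applied inside a large level set. Hence $u$ is curved everywhere for large $c$. It is positive by Proposition 3.2, so its level sets bound bodies. ∎

For a fixed domain and $c\to\infty$, two cases are not decided here: $\kappa(A)=\kappa_n$ when $k=1$, and the matrices covered by neither Theorem B nor Theorem C when $k\ge2$.
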